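\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Cylinders in del Pezzo fibrations via Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the theorem of Dubouloz and Kishimoto that the del Pezzo fibrations containing a vertical cylinder are exactly those of degree at least $5$ with a rational section. Both implications come from estimating the order of vanishing of a Jacobian determinant at one point of the generic fiber. Neither Corti's inequality nor the birational classification of del Pezzo surfaces over non-closed fields is used.
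\end{abstract}
\maketitle

\section*{Introduction}

A \emph{cylinder} in a variety over a field $k$ is a nonempty open subset of the form $Z\times\A_k^1$, where $Z$ is a $k$-variety. Cylinders in projective varieties govern additive group actions on affine cones \cite{KPZ}, and the Minimal Model Program leads one to look for them in Mori fiber spaces. A Mori fiber space of relative dimension two is called a \emph{del Pezzo fibration}. It is the contraction $\pi:V\to W$ of a $K_V$-negative extremal ray on a complex projective variety $V$ with $\mathbb{Q}$-factorial terminal singularities, onto a normal projective variety of dimension $\dim V-2$. Its \emph{degree} $\deg(V/W)$ is the self-intersection of the canonical class of a general fiber.

\begin{defn*}
A cylinder $U\simeq Z\times\A_{\mathbb{C}}^1$ in $V$ is \emph{vertical} if $\pi|_U$ is the composition of $\mathrm{pr}_Z$ with a morphism $Z\to W$.
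\end{defn*}

The subject of this article is the following criterion of Dubouloz and Kishimoto \cite[Theorem 1]{DK}.

\begin{thm}\label{thm:main}
For a del Pezzo fibration $\pi:V\to W$, the following are equivalent:

a) $V$ contains a vertical cylinder.

b) $\deg(V/W)\geq5$ and $\pi$ has a rational section.
\end{thm}

This is a statement about the generic fiber $S$ of $\pi$, a del Pezzo surface of Picard number one over the function field of $W$. In \cite{DK}, degrees $d\leq4$ are excluded by resolving the pencil defined by a cylinder and then applying either the non-rationality theorems of Segre, Manin and Iskovskikh \cite{Ma,Is} or Corti's inequality for non log canonical linear systems \cite[Theorem 3.1]{Co}. Cylinders are then constructed separately for $d=9,8,6,5$, using Manin's description of these surfaces and of their $(-1)$-curves to pass to a plane or a quadric. The criterion is surveyed in \cite[\S3.3]{CPPZ}. Its extensions by Sawahara to other classes of surfaces \cite{Sa1,Sa2} also use versions of Corti's inequality and explicit birational models.

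Our proof replaces these tools by an inequality for the Jacobian $J(f,g)=f_xg_y-f_yg_x$ in local coordinates at a point of $S$:
\[
v(J(f,g))\geq v(f)+v(g)-a.
\]
Here $v$ is a valuation centered at the point and $a$ is its log discrepancy. For the two valuations we need, the inequality follows at once from the Leibniz rule.

Given a cylinder, we take for $v$ the order of vanishing at infinity along its fibers. Differentiating the local equation of the closure $C$ of a fiber until it becomes a unit shows that $4C^2<(K_S\cdot C)^2$, which means that $d>4$. Conversely, given a rational point, we take for $v$ the monomial valuation with weights $4$ and $5$. When $d\geq5$, a count of monomials gives an affine open set on whose coordinate ring $v$ is bounded above, and a Jacobian derivation of this ring which strictly increases $v$. This derivation is locally nilpotent, so it yields a cylinder. The only global tools are intersection numbers and the Riemann--Roch formula. No resolution of a pencil and no $(-1)$-curve appears.

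Several ingredients are known. The reduction to the generic fiber and the rationality of the base point (Lemmas \ref{lem:generic} and \ref{lem:point}) come from \cite{DK}, and are proved again below. Degree estimates for Jacobians and the local slice construction are standard in the theory of locally nilpotent derivations \cite{Fr}; see also \cite[\S3]{GZ} for valuations compatible with a Poisson bracket. The bound \eqref{eq:local} gives a direct proof of the case of Corti's inequality needed here. It is an estimate of Izumi type, close to the relations between skewness, thinness and multiplicity in \cite{FJ}. Finally, comparing Riemann--Roch with a count of weighted monomials is a familiar way to produce cuspidal curves on del Pezzo surfaces, see for instance \cite[Proposition 2.22]{Pe}. We have not found in the literature the proof of Theorem \ref{thm:main} obtained by combining these ideas.

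The article is arranged as follows. After passing to the generic fiber, we show in subsection \ref{sub:point} that a cylinder determines a rational point, and in subsection \ref{sub:low} that it forces $d\geq5$. Subsection \ref{sub:high} contains the construction of cylinders. The examples of twisted cylinders in \cite[Theorem 2]{DK} are a separate matter and are not discussed.

\section{Vertical cylinders and the generic fiber}

Let $\pi:V\to W$ be a del Pezzo fibration of degree $d$, let $K=\mathbb{C}(W)$, and let $S$ be the generic fiber of $\pi$. Terminal varieties are smooth in codimension two, so $S$ is a smooth, geometrically integral projective surface over $K$, with $-K_S$ ample and $K_S^2=d$. Since $V$ is $\mathbb{Q}$-factorial and $\pi$ is extremal, $\Pic(S)$ has rank one. This group embeds in $\Pic(S_{\Kb})\simeq\mathbb{Z}^{10-d}$. Hence $d\leq9$ and
\begin{equation}\label{eq:pic}
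\Pic(S)=\mathbb{Z}L,\qquad -K_S=rL,\qquad d=r^2L^2
\end{equation}
for an ample class $L$ and an integer $r\geq1$. Rational sections of $\pi$ are the same as $K$-rational points of $S$.

\begin{lem}\label{lem:generic}
The variety $V$ contains a vertical cylinder if and only if $S$ contains a cylinder over $K$.
\end{lem}

\begin{proof}
A vertical cylinder $Z\times\A^1_{\mathbb{C}}$ meets $S$ along $(Z\times_W\Spec K)\times\A_K^1$. Conversely, let $T\times\A_K^1\hookrightarrow S$ be an open immersion, where we may take $T$ affine. Then $T$ is the generic fiber of a morphism from a complex affine variety $Z$ to an affine open subset of $W$. An open immersion between the generic fibers of two $W$-schemes of finite type extends to an open immersion over a dense open subset of $W$ \cite[8.8.2 and 8.10.5]{EGA}. After shrinking $Z$, we thus get an open immersion of $W$-schemes $Z\times\A^1_{\mathbb{C}}\hookrightarrow V$.
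\end{proof}

Theorem \ref{thm:main} now follows from Lemma \ref{lem:point} and Propositions \ref{prop:low} and \ref{prop:high} below. In these statements, $K$ may be any field of characteristic zero, and $S$ any smooth del Pezzo surface over $K$ of degree $d$ and Picard number one.

Given local coordinates $x,y$ at a rational point $p$, we define partial derivatives and Jacobians of rational functions by
\[
\dd f=f_x\,\dd x+f_y\,\dd y,\qquad \dd f\wedge\dd g=J(f,g)\,\dd x\wedge\dd y.
\]
The partial derivatives preserve the local ring at $p$, and they are computed there by differentiating power series in $x,y$. As usual, valuations take the value $+\infty$ at $0$.

\subsection{The rational point at infinity of a cylinder}\label{sub:point}

Suppose that $S$ contains a cylinder $U\simeq Z\times\A_K^1$. Then $Z$ is a smooth geometrically integral curve. The inclusion of $U$ defines a rational map from $Z\times\PP^1$ to $S$ with finitely many points of indeterminacy. After shrinking $Z$, we may assume that it is a morphism
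\[
\sigma:Z\times\PP^1\longrightarrow S,
\]
which is an open immersion away from $E=Z\times\{\infty\}$. We extend scalars to $\Kb$ without changing the notation. For $z\in Z(\Kb)$, put $F_z=\{z\}\times\PP^1$ and $C_z=\sigma(F_z)$.

\begin{lem}\label{lem:point}
With this notation, the following hold:

a) There is a rational number $\mu>0$ such that $C_z\equiv-\mu K_S$ for all $z$.

b) The image $\sigma(E)$ is a single point $p\notin U$, and this point is $K$-rational.
\end{lem}

\begin{proof}
For any divisor $D$ on $S_{\Kb}$, the number $D\cdot C_z=\deg(\sigma^*D|_{F_z})$ does not depend on $z$. So the curves $C_z$ are numerically equivalent. Their sum over a Galois orbit in $Z(\Kb)$ is defined over $K$, hence is a positive multiple of $L$. This proves a).

In particular, any two of these curves meet. The curve $\{z\}\times\A^1$ is closed in $U$ and is not complete, so it equals $C_z\cap U$, and $C_z\setminus U=\{\sigma(z,\infty)\}$. For $z\neq z'$, the curves $C_z$ and $C_{z'}$ do not meet in $U$, whence $\sigma(z,\infty)=\sigma(z',\infty)$. Thus $\sigma(E)$ is a point. It is Galois invariant because $\sigma$ and $E$ are defined over $K$.
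\end{proof}

\subsection{Absence of cylinders in degree $d\leq4$}\label{sub:low}

\begin{prop}\label{prop:low}
If $S$ contains a cylinder, then $d\geq5$.
\end{prop}

\begin{proof}
We keep the notation above and work over $\Kb$. Let $x,y$ be local coordinates at $p$. Let $v$ be the order of vanishing along $E$, viewed through $\sigma$ as a valuation on $\Kb(S)$, and let $a-1\geq0$ be the order of $\sigma^*(\dd x\wedge\dd y)$ along $E$.

Write two nonzero rational functions as $f=t^if_0$ and $g=t^jg_0$, where $t$ is a local equation of $E$ and $f_0,g_0$ are units at its generic point. The form
\[
\frac{J(f,g)}{fg}\,\dd x\wedge\dd y=\Bigl(i\,\frac{\dd t}{t}+\frac{\dd f_0}{f_0}\Bigr)\wedge\Bigl(j\,\frac{\dd t}{t}+\frac{\dd g_0}{g_0}\Bigr)
\]
has at most a simple pole along $E$, so that $v(J(f,g))\geq v(f)+v(g)-a$. Put $m=v(x)\geq1$. Since $J(x,g)=g_y$, we obtain
\begin{equation}\label{eq:derivative}
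v(g_y)\geq v(g)-(a-m)\qquad\text{for all }g\in\Kb(S).
\end{equation}

Choose $z$ such that $E$ is the only component of the divisor of $\sigma^*x$ passing through $(z,\infty)$. Put $F=F_z$ and $C=C_z$, and now let $f$ be a local equation of $C$ at $p$. As $\sigma$ is an open immersion away from $E$, we have
\[
K_{Z\times\PP^1}\sim\sigma^*K_S+(a-1)E,\qquad\sigma^*C=F+v(f)E.
\]
Taking degrees on $F$ gives
\begin{equation}\label{eq:numbers}
-K_S\cdot C=a+1,\qquad C^2=v(f).
\end{equation}

The normalization $F\to C$ has only one point over $p$, and $x$ vanishes there to order $m$ by the choice of $z$. So $C$ meets $\{x=0\}$ at $p$ with multiplicity $m$. In other words, the power series $f(0,y)$ has order $m$. Hence $\partial^mf/\partial y^m$ is a unit at $p$, and its valuation is zero. Applying \eqref{eq:derivative} $m$ times, we find $0\geq v(f)-m(a-m)$, that is,
\begin{equation}\label{eq:local}
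C^2\leq m(a-m)\leq\frac{a^2}{4}.
\end{equation}
Since $C\equiv-\mu K_S$ with $\mu>0$, it follows from \eqref{eq:numbers} and \eqref{eq:local} that
\[
d=\frac{(K_S\cdot C)^2}{C^2}\geq\frac{4(a+1)^2}{a^2}>4.\qedhere
\]
\end{proof}

\subsection{Construction of cylinders in degree $d\geq5$}\label{sub:high}

We now work over $K$. Recall that a derivation $\delta$ of a ring is \emph{locally nilpotent} if every element is killed by some power of $\delta$.

\begin{prop}\label{prop:high}
Suppose that $d\geq5$, and let $p\in S(K)$. Then there is a curve $\Gamma\in|L|$ through $p$ such that the coordinate ring of the affine surface $S\setminus\Gamma$ has a nonzero locally nilpotent $K$-derivation. In particular, $S$ contains a cylinder over $K$.
\end{prop}

\begin{proof}
Choose any local coordinates $x,y$ at $p$, and let $v$ be the valuation on $K(S)$ defined on $\OO_{S,p}\subset K[[x,y]]$ by
\[
v\Bigl(\sum c_{ij}x^iy^j\Bigr)=\min\{4i+5j\mid c_{ij}\neq0\}.
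\]
For a section $s$ of a line bundle, $v(s)$ is defined using any trivialization at $p$. The weights $w_1\leq w_2\leq\cdots$ of the monomials $x^iy^j$, listed with repetitions, are
\[
\begin{array}{c|*{16}{c}}
N&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&\cdots\\ \hline
w_N&0&4&5&8&9&10&12&13&14&15&16&17&18&19&20&\cdots
\end{array}
\]
The vanishing of a Taylor coefficient is one linear condition. Therefore:
\begin{itemize}
\item[$(*)$] A line bundle $M$ with $h^0(M)\geq N\geq2$ has a nonzero section with $v\geq w_N$, and two linearly independent sections with $v\geq w_{N-1}$.
\end{itemize}
If $M$ is ample, then $h^2(M)=h^0(K_S-M)=0$, and Riemann--Roch gives
\[
h^0(M)\geq\chi(M)=1+\tfrac12M\cdot(M-K_S).
\]

\emph{Step 1: An affine open set on which $v$ is bounded above.} By \eqref{eq:pic} and $5\leq d\leq9$, the pair $(r,L^2)$ appears in the following table. We do not need to know which pairs actually occur.
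\[
\begin{array}{c|ccccccc}
(r,L^2)&(3,1)&(2,2)&(1,5)&(1,6)&(1,7)&(1,8)&(1,9)\\ \hline
N=\chi(L)&3&4&6&7&8&9&10\\
w_N&5&8&10&12&13&14&15
\end{array}
\]
In each column $w_N^2\geq20L^2$. By $(*)$, there is a nonzero section $\gamma\in H^0(L)$ with
\begin{equation}\label{eq:gamma}
v(\gamma)^2\geq20L^2.
\end{equation}
Its divisor $\Gamma$ passes through $p$. It is reduced and irreducible over $K$, because $L$ is the ample generator of $\Pic(S)$.

If $n\geq0$ and $s\in H^0(nL)$ does not vanish identically on $\Gamma$, then
\begin{equation}\label{eq:bezout}
v(s)\,v(\gamma)\leq20\,nL^2.
\end{equation}
To see this, substitute $x=X^4$ and $y=Y^5$. This turns $v$ into the ordinary multiplicity, and makes $K[[X,Y]]$ a free $K[[x,y]]$-module of rank $20$. The intersection multiplicity of two plane curve germs is at least the product of their multiplicities, so
\[
v(s)\,v(\gamma)\leq\dim_KK[[X,Y]]/(s,\gamma)=20\dim_KK[[x,y]]/(s,\gamma)\leq20\,nL^2.
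\]

Let $R$ be the coordinate ring of $S\setminus\Gamma$. Since $\Gamma$ is a prime divisor, every nonzero $f\in R$ can be written as $s/\gamma^n$ with $n$ and $s$ as above. By \eqref{eq:gamma} and \eqref{eq:bezout}, we have $v(s)\leq nv(\gamma)$. Thus
\begin{equation}\label{eq:bounded}
v(f)\leq0\qquad\text{for all }f\in R\setminus\{0\}.
\end{equation}

\emph{Step 2: A function of large valuation.} Put $h=\gamma^r\in H^0(-K_S)$. We claim that there is $u\in R\setminus K$ with
\begin{equation}\label{eq:u}
v(u)+v(h)\geq10.
\end{equation}
If $d\geq6$, then $h^0(-K_S)\geq d+1\geq7$. By $(*)$, there is $g\in H^0(-K_S)\setminus Kh$ with $v(g)\geq w_6=10$, and we take $u=g/h$.

If $d=5$, then $h=\gamma$, and $v(h)\geq10$ by \eqref{eq:gamma}. By $(*)$, there is $s\in H^0(-K_S)\setminus Kh$ with $v(s)\geq w_5=9$, so \eqref{eq:bezout} gives $9v(h)\leq100$. Since $11$ is not a weight, $v(h)=10$. Now $h^0(-2K_S)\geq16$, so $(*)$ provides $g\in H^0(-2K_S)\setminus Kh^2$ with $v(g)\geq w_{15}=20$, and we take $u=g/h^2$.

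\emph{Step 3: The derivation.} Pairing the anticanonical section $h$ with a regular $2$-form gives a regular function. Hence
\[
\delta(f)=\langle h,\dd u\wedge\dd f\rangle
\]
defines a $K$-derivation of $R$. Since $S$ is geometrically integral and $K$ has characteristic zero, $u\notin K$ implies $\dd u\neq0$. As $h\neq0$, it follows that $\delta\neq0$.

The inequalities $v(f_x)\geq v(f)-4$ and $v(f_y)\geq v(f)-5$ are clear for power series, and they extend to $K(S)$ by the quotient rule. So $v(J(u,f))\geq v(u)+v(f)-9$. We have $\delta(f)=\langle h,\dd x\wedge\dd y\rangle J(u,f)$, and the first factor has valuation $v(h)$. By \eqref{eq:u}, we get
\[
v(\delta(f))\geq v(h)+v(u)+v(f)-9\geq v(f)+1.
\]
Thus for every $f\in R$ we have $v(\delta^n(f))>0$ for large $n$, and then $\delta^n(f)=0$ by \eqref{eq:bounded}. So $\delta$ is locally nilpotent.

\emph{Step 4: The cylinder.} This is the usual local slice argument. Choose $t\in R$ such that $c=\delta(t)\neq0$ and $\delta(c)=0$. Then $\delta'=c^{-1}\delta$ is a locally nilpotent derivation of $R[c^{-1}]$ with $\delta'(t)=1$. Let $B$ be its kernel. If $\delta'(f)\in B[t]$, then $f\in B[t]$ by integration. Induction on the least $n$ with $(\delta')^n(f)=0$ therefore gives $R[c^{-1}]=B[t]$. Applying $\delta'$ to a polynomial relation of minimal degree shows that $t$ is transcendental over $B$. In particular, $B\simeq R[c^{-1}]/(t)$ is a finitely generated domain over $K$, and
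\[
\Spec R[c^{-1}]\simeq\Spec(B)\times\A_K^1
\]
is a cylinder in $S$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
The weights $4$ and $5$ are suggested by the cylinder constructed in \cite{DK} for $d=5$. The closure of its general fiber belongs to $|-2K_S|$ and has a cusp of type $y^4=x^5$ at the base point. This corresponds to $m=4$, $a=9$ and $C^2=m(a-m)=20$ in the proof of Proposition \ref{prop:low}. The proof of Proposition \ref{prop:high} shows that the same weights serve in every degree $d\geq5$, at every rational point and in any local coordinates.
\end{rem}

\begin{rem}
Both propositions use the hypothesis that $K$ has characteristic zero, which is the setting of \cite{DK}. Sawahara \cite[\S1]{Sa2} observes that the original arguments also apply over perfect fields of positive characteristic. We make no such claim for the present ones.
\end{rem}

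\end{document}
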